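\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\AA{\mathcal{A}}
\def\CC{\mathcal{C}}
\def\E{\mathcal{E}}
\def\I{\mathcal{I}}
\def\J{\mathcal{J}}
\def\K{\mathcal{K}}
\def\LL{\mathcal{L}}
\def\M{\mathcal{M}}
\def\O{\mathcal{O}}
\def\QQ{\mathcal{Q}}
\def\om{\omega}
\newcommand{\for}{\quad \text{for} \ \,}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\reg}{reg}

\title{A short proof of the de Fernex--Ein vanishing theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Vanishing theorem, log canonical pair, Koszul complex,
residual intersection, Castelnuovo--Mumford regularity.}

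\begin{document}

\begin{abstract}
We prove the vanishing theorem of de Fernex and Ein for log canonical pairs
by pushing forward one Koszul complex from a log resolution.
The argument rests on the theorems of Bertini and Kawamata--Viehweg,
and makes no use of inversion of adjunction or of liaison theory.
It also allows a Gorenstein ambient variety, a nef and big twist,
and a weaker condition on the singularities of the pair.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the following result of de Fernex and Ein
\cite[Theorem~1.1]{dFE}. All varieties are defined over $\C$.

\begin{thm}\label{thm:main}
Let $X$ be a projective variety that is locally a complete intersection and has
rational singularities, and let $\LL$ be a globally generated line bundle on $X$.
Let
$$
V = H_1 \cap \dots \cap H_t
$$
be the scheme-theoretic intersection of divisors $H_i \in |\LL^{\otimes d_i}|$,
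with $d_1 \ge \dots \ge d_t$. Assume that $V$ has pure codimension $e \ge 1$
and no embedded components, and that $(X,eV)$ is log canonical.
Then for every ample line bundle $\AA$ on $X$ we have
$$
H^i(X,\om_X\otimes\LL^{\otimes k}\otimes\AA\otimes\I_V) = 0
\for i > 0, \ k \ge d_1 + \dots + d_e.
$$
\end{thm}

For smooth $X$ and $V$, the theorem goes back to Bertram, Ein and Lazarsfeld
\cite{BEL}; other proofs of that case are in \cite{Ber,LS}.
The proof in \cite{dFE} depends on inversion of adjunction for local complete
intersections \cite{EM}, which comes from the theory of jet schemes.
This is applied first to show that $X$ and $V$ are smooth at the generic points
of $V$, and again to produce a divisor of the right degree that is log canonical
near a given point of $V$. A perturbation then leads to a multiplier ideal that
agrees with $\I_V$ near $V$, and a last step discards the rest of its cosupport.

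None of these steps is needed below. Let $f \colon Y \to X$ be a log resolution,
with $\I_V\cdot\O_Y = \O_Y(-F)$. General equations of $V$ of degrees
$d_1,\dots,d_e$ cut out on $Y$, once $F$ is removed from each of them,
a smooth subscheme $R$ of codimension $e$.
We tensor the Koszul complex of $R$ by $\om_Y(-eF)$ and push it forward.
Log canonicity gives $f_*\om_Y(-mF) = \om_X$ for $0 \le m < e$, and the outcome is
an exact sequence
$$
0 \to {\textstyle\bigwedge^e}\E\otimes\om_X \to \dots \to \E\otimes\om_X
\to \I_V\otimes\om_X \to f_*\om_R\otimes\det\E \to 0,
$$
where $\E = \bigoplus_{j=1}^e \LL^{\otimes -d_j}$.
After twisting by $\LL^{\otimes k}\otimes\AA$, the Kawamata--Viehweg theorem
applies to every term other than $\I_V\otimes\om_X$, and the theorem follows.
The same argument proves a little more.

\begin{thm}\label{thm:general}
Theorem~\ref{thm:main} remains true when its hypotheses are relaxed in the
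following three ways at once:
\begin{enumerate}
\item
$X$ has rational singularities and is Gorenstein, but need not be locally a complete
intersection;
\item
the multiplier ideal $\J(X,(e-1)V)$ is trivial, but $(X,eV)$ need not be log canonical;
\item
$\AA$ is nef and big, but need not be ample.
\end{enumerate}
\end{thm}

As in \cite{BEL,dFE}, the vanishing yields a bound on Castelnuovo--Mumford regularity.

\begin{cor}\label{cor:reg}
Let $V \subset \P^n$ be a subscheme of pure codimension $e \ge 1$ without embedded
components, cut out by forms of degrees $d_1 \ge \dots \ge d_t$.
If $\J(\P^n,(e-1)V)$ is trivial, then
$$
\reg(V) \le d_1 + \dots + d_e - e + 1.
$$
\end{cor}

This covers, for example, all schemes with hypersurface singularities,
reduced or not (Example~\ref{eg:hypersurface}).

Two later papers recover parts of \cite{dFE} by other methods.
Chou \cite{Chou} uses the Ambro--Fujino vanishing theorem and allows log canonical
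ambient pairs, but obtains the vanishing in the smaller range $k \ge ed_1$.
The work closest to this note is that of Niu \cite{Niu}, who, following the liaison
approach of Chardin and Ulrich \cite{CU}, reproves and extends the regularity bound
of \cite{dFE} in $\P^n$. He computes the Grauert--Riemenschneider sheaf of a generic
link of $V$ (in our notation, $f_*\om_R$) by means of a factorizing resolution and
further blow-ups, and then checks that the result is compatible with the
description of the dualizing sheaf given by liaison.
The Koszul complex takes the place of both steps, and it works equally well
when $X$ is singular.

The ingredients of our proof are all known, and what we add is the observation that
together they suffice. Residual intersections of general equations are the tool of
\cite{BEL}, and they are constructed on a log resolution in \cite{Niu,IN}.
Pushing forward a twisted Koszul complex is the standard way to obtain the Skoda
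complex; see \cite{EL}, \cite[Section~9.6.C]{Laz}, and \cite{LLS} for singular
varieties. For smooth $X$ and reduced $V$, Lemma~\ref{lem:lc} and the equivalence
of condition (2) with the equality $\J(X,eV) = \I_V$ appear in \cite[Section~2]{Niu},
where they are attributed to Ein.

\section{Vanishing theorems and multiplier ideals}\label{sect:vanishing}

We use the Kawamata--Viehweg vanishing theorem in its absolute and relative forms
(see \cite[Theorem~4.3.1]{Laz} and \cite[Theorem~1-2-3]{KMM}).

\begin{thm}[Kawamata--Viehweg]\label{thm:KV}
Let $\M$ be a line bundle on a smooth projective variety $Y$.
\begin{enumerate}
\item[(a)]
If $\M$ is nef and big, then $H^i(Y,\om_Y\otimes\M) = 0$ for $i > 0$.
\item[(b)]
If $f \colon Y \to X$ is a birational morphism to a projective variety and
$\M$ is $f$-nef, then $R^if_*(\om_Y\otimes\M) = 0$ for $i > 0$.
\end{enumerate}
\end{thm}

From now on, $X$ is a Gorenstein projective variety with rational singularities,
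and $V \subset X$ is a nonempty closed subscheme of pure codimension $e \ge 1$.
We fix a log resolution $f \colon Y \to X$ of $(X,V)$, with $Y$ projective, and write
$$
\I_V\cdot\O_Y = \O_Y(-F), \qquad \om_Y = f^*\om_X\otimes\O_Y(K_{Y/X}).
$$
Since the singularities are rational, $f_*\om_Y = \om_X$ \cite[Theorem~5.10]{KM}.
Thus local generators of $\om_X$ pull back to regular forms, that is,
$K_{Y/X}$ is effective. Moreover, by Theorem~\ref{thm:KV} and the Leray spectral
sequence, every nef and big line bundle $\M$ on $X$ satisfies
\begin{equation}\label{eq:KV-X}
H^i(X,\om_X\otimes\M) = 0 \for i > 0.
\end{equation}

For integers $m \ge 0$, the subsheaves
$$
\K_m := f_*\om_Y(-mF) \subseteq \om_X
$$
form a decreasing sequence, and $\I_V\cdot\K_m \subseteq \K_{m+1}$.
By the definition of multiplier ideals, $\K_m = \J(X,mV)\otimes\om_X$.
In particular, $\J(X,mV)$ is trivial if and only if $K_{Y/X} - mF$ is effective.
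As $-F$ is $f$-nef, Theorem~\ref{thm:KV}(b) gives
\begin{equation}\label{eq:local}
R^if_*\om_Y(-mF) = 0 \for i > 0, \ m \ge 0.
\end{equation}

Log canonicity enters only through the next lemma.

\begin{lem}\label{lem:lc}
If $(X,eV)$ is log canonical, then $\J(X,(e-1)V)$ is trivial.
\end{lem}

\begin{proof}
Let $E$ be a prime divisor on $Y$, with coefficient $a$ in $K_{Y/X}$ and $b$ in $F$.
We need $a \ge (e-1)b$. If $b = 0$, this holds because $K_{Y/X}$ is effective.
If $b \ge 1$, log canonicity gives $a \ge eb - 1 \ge (e-1)b$.
\end{proof}

We also recall an elementary fact, which is proved by cutting the sequence into short
exact sequences, starting from the left.

\begin{lem}\label{lem:acyclic}
Let $0 \to \CC_r \to \dots \to \CC_0 \to \QQ \to 0$ be an exact sequence of sheaves,
and let $\Phi$ be a direct image functor or the functor of global sections.
If $R^i\Phi(\CC_p) = 0$ for all $p$ and all $i > 0$, then $R^i\Phi(\QQ) = 0$ for
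$i > 0$, and the sequence stays exact after applying $\Phi$.
\end{lem}

\section{Residual intersections}\label{sect:residual}

Suppose now that $V$ is cut out by sections $h_i \in H^0(X,\LL^{\otimes d_i})$,
where $\LL$ is globally generated and $d_1 \ge \dots \ge d_t$.
The $d_i$ are positive since $V \ne \emptyset$, and $t \ge e$ by Krull's theorem.
Let $s$ be the canonical section of $\O_Y(F)$.

\begin{lem}\label{lem:Bertini}
Let $G \subsetneq Y$ be a closed subset. There are sections
$g_j \in H^0(X,\LL^{\otimes d_j}\otimes\I_V)$, for $j = 1,\dots,e$, with the
following property. If we write $f^*g_j = s\,v_j$, then the common zero scheme
$R \subset Y$ of $v_1,\dots,v_e$ is smooth of pure codimension $e$ (possibly empty),
and no component of $R$ lies in $G$.
\end{lem}

\begin{proof}
Write $f^*h_i = s\,u_i$. The sections $u_1,\dots,u_t$ have no common zero, because
the $h_i$ generate $\I_V$. We choose $g_1,\dots,g_e$ in turn, of the form
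$$
g_j = h_j + \sum_{i > j} a_{ij}h_i, \qquad
a_{ij} \in H^0(X,\LL^{\otimes (d_j - d_i)}),
$$
so that $v_j = u_j + \sum_{i>j} f^*(a_{ij})\,u_i$.

Let $R_0 = Y$, and suppose that the zero scheme $R_{j-1}$ of $v_1,\dots,v_{j-1}$ is
smooth of pure codimension $j-1$ and has no component in $G$.
At a common zero of $u_j,\dots,u_t$ on $R_{j-1}$, the sections
$u_{j-1},\dots,u_1$ would vanish one after the other. So there is no such point.
Since $\LL^{\otimes (d_j-d_i)}$ is globally generated for $i > j$, the sections
$$
c\,u_j + \sum_{i>j} f^*(a_i)\,u_i, \qquad
c \in \C, \quad a_i \in H^0(X,\LL^{\otimes (d_j - d_i)}),
$$
therefore define a base point free linear system on $R_{j-1}$.
A general one has $c \ne 0$, and we rescale it to obtain $v_j$.
By Bertini's theorem it cuts out a smooth divisor $R_j$ on $R_{j-1}$.
This divisor contains no component of $G \cap R_{j-1}$, so by a dimension count
none of its components lies in $G$. We take $R = R_e$.
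\end{proof}

Fix such sections, and set
$$
d = d_1 + \dots + d_e, \qquad \E = \bigoplus_{j=1}^e \LL^{\otimes -d_j}.
$$

\begin{prop}\label{prop:Koszul}
Assume that $\J(X,(e-1)V)$ is trivial. Then $R^if_*\om_R = 0$ for $i > 0$,
and there is an exact sequence
\begin{equation}\label{eq:key}
0 \to {\textstyle\bigwedge^e}\E\otimes\om_X \to \dots \to \E\otimes\om_X
\xrightarrow{\ g\ } \K_e \to f_*\om_R\otimes\LL^{\otimes -d} \to 0,
\end{equation}
in which $g$ is given by multiplication by $g_1,\dots,g_e$.
\end{prop}

\begin{proof}
The section $(v_1,\dots,v_e)$ of the rank $e$ bundle $f^*\E^\vee(-F)$ vanishes on
$R$, which has codimension $e$. Hence its Koszul complex resolves $\O_R$,
and by adjunction
$$
\om_Y(-eF)|_R \cong \om_R\otimes f^*\LL^{\otimes -d}.
$$
Tensoring the Koszul complex by $\om_Y(-eF)$ gives an exact sequence
$$
0 \to \CC_e \to \dots \to \CC_0 \to \om_R\otimes f^*\LL^{\otimes -d} \to 0,
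\qquad
\CC_p = f^*{\textstyle\bigwedge^p}\E\otimes\om_Y(-(e-p)F).
$$
If the sheaves $\om_Y(-mF)$ are viewed inside $\om_Y$, the map $\CC_1 \to \CC_0$ is
multiplication by the sections $s\,v_j = f^*g_j$.
By \eqref{eq:local} and the projection formula, the $\CC_p$ have no higher direct
images. By Lemma~\ref{lem:acyclic}, neither does $\om_R$, and the sequence stays
exact under $f_*$. Finally, $f_*\CC_p = \bigwedge^p\E\otimes\K_{e-p}$, and
$\K_0 = \dots = \K_{e-1} = \om_X$ by assumption.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

A variety that is locally a complete intersection is Gorenstein.
So, by Lemma~\ref{lem:lc}, it is enough to prove Theorem~\ref{thm:general},
and we assume its hypotheses.

By Kodaira's lemma \cite[Corollary~2.2.7]{Laz}, some power of the big line bundle
$f^*\AA$ is the tensor product of an ample line bundle and $\O_Y(N)$, with $N$ an
effective divisor. We apply Lemma~\ref{lem:Bertini} with $G$ the support of $F + N$.
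Then $f^*\AA$ is nef and big on each component of $R$, and no component of $R$
lies in $F$. We read off from \eqref{eq:key} first what $\K_e$ is,
and then its cohomology.

\begin{lem}\label{lem:ideal}
We have $\K_e = \I_V\otimes\om_X$.
\end{lem}

\begin{proof}
Since $\K_{e-1} = \om_X$, we have $\I_V\cdot\om_X \subseteq \K_e \subseteq \om_X$.
So $\K_e/\I_V\cdot\om_X$ is a subsheaf of the line bundle $\om_X|_V$ on $V$.
Outside $f(R)$ the map $g$ in \eqref{eq:key} is surjective, and its image lies in
$\I_V\cdot\om_X$. The subsheaf is therefore supported on
$$
V \cap f(R) = f(F \cap R).
$$
No component of $R$ lies in $F$, so this set has dimension less than
$\dim X - e = \dim V$. As $V$ is pure-dimensional and has no embedded components,
the subsheaf is zero.
\end{proof}

Now let $k \ge d$, and tensor \eqref{eq:key} by $\M = \LL^{\otimes k}\otimes\AA$.
Each $\bigwedge^p\E\otimes\M$ is a direct sum of line bundles
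$\LL^{\otimes a}\otimes\AA$ with $a \ge k - d \ge 0$, and these are nef and big.
By \eqref{eq:KV-X} and Lemma~\ref{lem:acyclic}, the sheaf
$\operatorname{Im}(g)\otimes\M$ has no higher cohomology.
The same is true of the last term of the sequence: since $R^if_*\om_R = 0$ for
$i > 0$, Theorem~\ref{thm:KV}(a) on the components of $R$ gives
$$
H^i(X,f_*\om_R\otimes\LL^{\otimes -d}\otimes\M)
= H^i\big(R,\om_R\otimes f^*(\LL^{\otimes (k-d)}\otimes\AA)\big) = 0
\for i > 0.
$$
The sheaf $\K_e\otimes\M$ is an extension of these two sheaves, so it has no higher
cohomology either. By Lemma~\ref{lem:ideal}, it is equal to
$\om_X\otimes\LL^{\otimes k}\otimes\AA\otimes\I_V$.
This proves Theorems~\ref{thm:general} and~\ref{thm:main}. \qed

\begin{rmk}
In \cite{dFE}, the ampleness of $\AA$ is needed to absorb the perturbation
of the pair. Nothing is perturbed here, and $\AA$ only has to remain big on
the general residual intersection $R$. For smooth $X$ and $V$, nef and big twists
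are also allowed in \cite{LS}.
\end{rmk}

\section{Applications to regularity}

Recall that $\reg(V)$ is the least integer $m$ such that $H^i(\P^n,\I_V(m-i)) = 0$
for all $i > 0$. The deduction of the bound is the usual one \cite{BEL,dFE}.

\begin{proof}[Proof of Corollary~\ref{cor:reg}]
Let $d = d_1 + \dots + d_e$. Theorem~\ref{thm:general}, with
$\LL = \AA = \O_{\P^n}(1)$, gives
$$
H^i(\P^n,\I_V(k)) = 0 \for i > 0, \ k \ge d - n.
$$
Hence $H^i(\P^n,\I_V(d-e+1-i)) = 0$ for $1 \le i \le n-e+1$.
For $n - e + 1 < i \le n$ we have $i - 1 > \dim V$, so this group is isomorphic to
$H^i(\P^n,\O_{\P^n}(d-e+1-i))$, which vanishes because $d \ge e$.
\end{proof}

The following example shows that condition (2) in Theorem~\ref{thm:general} is
strictly weaker than log canonicity.

\begin{eg}\label{eg:hypersurface}
Let $X$ be smooth, and suppose that near each point of $V$ we can write
$\I_V = (x_1,\dots,x_{e-1},\varphi)$, where $x_1,\dots,x_{e-1}$ are part of a system
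of local coordinates and $\varphi$ is a nonzero function on the smooth variety $Z$
that they define. We claim that $\J(X,(e-1)V)$ is trivial.

Let $E$ be a component of $F$, and work near a general point of $f(E)$.
There $f(E)$ is a smooth proper subvariety of $Z$, so we can choose a further
coordinate $x_e$ vanishing on it. The normal crossing divisor $x_1\cdots x_e = 0$
is log canonical, and hence
$$
\ord_E(K_{Y/X}) + 1 \ge \sum_{j=1}^e \val_E(x_j) \ge (e-1)\val_E(V) + 1.
$$
Thus $K_{Y/X} - (e-1)F$ is effective, as claimed, and
Theorem~\ref{thm:general} and Corollary~\ref{cor:reg} apply to $V$ whatever
$\varphi$ is. On the other hand, if $\varphi = y^2$ for a coordinate $y$ on $Z$, then
$(X,eV)$ is not log canonical: for the monomial valuation with weight $2$ on
$x_1,\dots,x_{e-1}$ and weight $1$ on $y$, its log discrepancy is $(2e-1) - 2e = -1$.
\end{eg}

\begin{thebibliography}{KMM}

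\bibitem[Ber]{Ber}
A. Bertram,
\emph{An application of a log version of the Kodaira vanishing theorem to embedded
projective varieties}, arXiv:alg-geom/9707001.

\bibitem[BEL]{BEL}
A. Bertram, L. Ein and R. Lazarsfeld,
\emph{Vanishing theorems, a theorem of Severi, and the equations defining projective
varieties}, J. Amer. Math. Soc. \textbf{4} (1991), 587--602.

\bibitem[CU]{CU}
M. Chardin and B. Ulrich,
\emph{Liaison and Castelnuovo--Mumford regularity},
Amer. J. Math. \textbf{124} (2002), 1103--1124.

\bibitem[Cho]{Chou}
C.-C. Chou,
\emph{A vanishing theorem for log canonical pairs after de Fernex--Ein},
arXiv:1311.5545.

\bibitem[dFE]{dFE}
T. de Fernex and L. Ein,
\emph{A vanishing theorem for log canonical pairs},
Amer. J. Math. \textbf{132} (2010), 1205--1221; arXiv:0805.3863.

\bibitem[EL]{EL}
L. Ein and R. Lazarsfeld,
\emph{A geometric effective Nullstellensatz},
Invent. Math. \textbf{137} (1999), 427--448.

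\bibitem[EM]{EM}
L. Ein and M. Musta\c{t}\u{a},
\emph{Inversion of adjunction for local complete intersection varieties},
Amer. J. Math. \textbf{126} (2004), 1355--1365.

\bibitem[IN]{IN}
S. Ishii and W. Niu,
\emph{A strongly geometric general residual intersection},
arXiv:1611.01581.

\bibitem[KMM]{KMM}
Y. Kawamata, K. Matsuda and K. Matsuki,
\emph{Introduction to the minimal model problem},
in: Algebraic Geometry, Sendai 1985, Adv. Stud. Pure Math. \textbf{10},
North-Holland, 1987, 283--360.

\bibitem[KM]{KM}
J. Koll\'ar and S. Mori,
\emph{Birational Geometry of Algebraic Varieties},
Cambridge Tracts in Math. \textbf{134}, Cambridge Univ. Press, 1998.

\bibitem[Laz]{Laz}
R. Lazarsfeld,
\emph{Positivity in Algebraic Geometry I, II},
Ergeb. Math. Grenzgeb. (3) \textbf{48}, \textbf{49}, Springer, 2004.

\bibitem[LLS]{LLS}
R. Lazarsfeld, K. Lee and K. E. Smith,
\emph{Syzygies of multiplier ideals on singular varieties},
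arXiv:0804.4188.

\bibitem[LS]{LS}
V. Lozovanu and G. G. Smith,
\emph{Vanishing theorems and the multigraded regularity of nonsingular subvarieties},
arXiv:1208.0484.

\bibitem[Niu]{Niu}
W. Niu,
\emph{Singularities of generic linkage of algebraic varieties},
arXiv:1207.1082.

\end{thebibliography}

\end{document}
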